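\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ad}{\mathfrak{a}}
\newcommand{\An}{\mathfrak{A}_n}
\newcommand{\CC}{\mathbf{C}}

\title{A short proof of the Berry--Esseen bound over balls\\ for Hilbert space valued processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jirak bounded the error of the Gaussian approximation over balls for linear processes and for one-dependent Bernoulli shifts in a Hilbert space. We derive both theorems from one short argument that uses nothing deeper than Esseen's smoothing inequality. Seven positive eigenvalues suffice instead of thirteen, and in the non-linear case three moments suffice instead of $9/2$. For uniformity in the centre $\mu$ of the ball, one term of the linear bound needs an additional factor $1+|\mu|^2$. We show that the bound is false with any factor of smaller order.
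\end{abstract}

\section{Introduction}

Let $\HH$ be a real separable Hilbert space with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Given a centred stationary process $\{X_k\}_{k\in\Z}$ in $\HH$, write $S_n=X_1+\dots+X_n$, and let $Z_\Lambda$ be a centred Gaussian vector whose covariance operator $\Lambda$ is the long-run covariance of the process. We study the size of
\[
\Delta_n(\mu)=\sup_{x\in\R}\bigl|P\bigl(|n^{-1/2}S_n+\mu|\le x\bigr)-P\bigl(|Z_\Lambda+\mu|\le x\bigr)\bigr|,\qquad \mu\in\HH .
\]

For independent variables, the theory goes back to G\"otze's symmetrization inequality \cite{G79}. Yurinskii \cite{Y82} obtained the order $n^{-1/2}$ under three moments, Ulyanov \cite{U86} treated non-identically distributed summands, and the sharp dependence on the spectrum in the IID case was found in \cite{ZSU}. See \cite{GZ,NSSU} for the order $n^{-1}$ over centred balls, and \cite{Zh} for bounds in terms of standardized moments in finite dimension. Linear processes with bounded innovations were considered in \cite{EM}. Jirak \cite{J18} then established optimal rates for linear processes with summable coefficients (his Theorem 2.2) and for one-dependent Bernoulli shifts (his Theorem 3.2). His proofs take Ulyanov's theorem as given. They add a Gaussian comparison extracted from \cite{Y82} and, in the non-linear case, a four-term conditional decomposition with random covariance operators.

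Our purpose is to prove these two theorems directly. We use no Berry--Esseen theorem for independent summands and no Gaussian comparison theorem. The constants depend only on the quantities allowed in \cite{J18}. In particular, they do not involve the trace or the largest eigenvalue of $\Lambda$. The linear theorem needs one correction: as printed, with a constant independent of $\mu$, it is false. We prove it with the smallest possible order of dependence on $\mu$ in the term concerned, see Remark \ref{rem:compare} and Theorem \ref{thm:lower}.

The proof consists of two lemmas and one interpolation. The first lemma bounds the characteristic function of the squared norm. After symmetrization we pass to compound Poisson vectors and discard most of their jumps, so that an elementary inequality for the cosine reduces everything to a Gaussian integral. The second lemma transfers this bound to derivatives with respect to the centre. Interpolating between the sum and $Z_\Lambda$ then handles non-Gaussianity, dependence and the mismatch of covariances at once.

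Several of the devices are borrowed. The symmetrization is from \cite{G79}, and the Fourier approach to balls is that of \cite{G79,Y82}. Compound Poisson majorants of characteristic functions are classical for concentration functions \cite{E68}. Slepian-type interpolation under local dependence appears in \cite{R13}, and moving derivatives onto a Gaussian density is standard in Stein's method \cite{G91}. We also use an inequality of Landau--Kolmogorov type, Gordin's martingale decomposition \cite{Go69}, and conditioning on part of the innovations as in \cite{J16,J18}. The two steps that we have not seen used for this problem are the thinning of the jumps in Lemma \ref{lem:decay} and the spectral splitting in Lemma \ref{lem:deriv}.

Sections \ref{sec:lin} and \ref{sec:nonlin} contain the statements, and Section \ref{sec:proofs} the proofs. We write $\|\cdot\|$ for the norm of an operator or multilinear form, $\|\cdot\|_1$ for the trace norm, and $x\otimes y$ for the operator $\langle x,\cdot\rangle y$. The eigenvalues of $\Lambda$ are $\lambda_1\ge\lambda_2\ge\dots$. The constants in $\lesssim$ and $O(\cdot)$ are absolute.

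\section{Main results: Linear Processes}\label{sec:lin}

Let $\{\epsilon_k\}_{k\in\Z}$ be IID in $\HH$ with covariance operator $\CC^\epsilon$, let $\alpha_j$ be bounded linear operators on $\HH$, and set
\[
X_k=\sum_{j\in\Z}\alpha_j(\epsilon_{k+j}),\qquad A=\sum_{j\in\Z}\alpha_j,\qquad \Lambda=A\CC^\epsilon A^*,\qquad \An=\frac1n\sum_{j\in\Z}(|j|\wedge n)\|\alpha_j\|.
\]

\begin{ass}\label{ass:lin}
There are $p\in(2,3]$ and $\lambda>0$ such that
\begin{description}
\item[(i)] $\E\epsilon_0=0$ and $\E|\epsilon_0|^p<\infty$,
\item[(ii)] $\ad=\sum_{j\in\Z}\|\alpha_j\|<\infty$,
\item[(iii)] $\lambda_7\ge\lambda$.
\end{description}
\end{ass}

\begin{thm}\label{thm:lin}
Under Assumption \ref{ass:lin}, for all $n\ge1$ and $\mu\in\HH$,
\begin{equation}\label{eq:lin}
\Delta_n(\mu)\le C\Bigl(n^{1-p/2}\bigl(1+|\mu|^p\bigr)+\An\bigl(1+|\mu|^2\bigr)\Bigr)\E|\epsilon_0|^p ,
\end{equation}
where $C$ depends only on $\ad$ and $\lambda$.
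\end{thm}

\begin{rem}\label{rem:compare}
Theorem 2.2 of \cite{J18} assumes $\lambda_{13}>0$ and states \eqref{eq:lin} with $\An$ in place of $\An(1+|\mu|^2)$. Taking $\lambda=\lambda_{13}$, we recover that statement for $\mu$ in any bounded set. The next theorem shows that it cannot hold uniformly over $\mu\in\HH$. The discrepancy arises in Lemma 4.7 of \cite{J18}, which bounds the distance between two Gaussian ball probabilities by the difference of the traces. Covariance operators with equal traces can give different laws of the norm; valid comparison inequalities use the trace norm of the difference \cite{GNSU}.
\end{rem}

\begin{thm}\label{thm:lower}
There is $c_0>0$ with the following property. For all integers $m,R\ge1$ there are a linear process in $\R^{14}$ with standard Gaussian innovations, $\ad=2$ and $\lambda_{13}=1$, and a centre $\mu$ with $|\mu|=R$, such that for $n=2mR^2$
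\[
\An=\frac1{2R^2}\qquad\text{and}\qquad\Delta_n(\mu)\ge c_0 .
\]
\end{thm}

Letting first $m\to\infty$ and then $R\to\infty$, we see that the factor $1+|\mu|^2$ in \eqref{eq:lin} cannot be replaced by any function that is $o(|\mu|^2)$. On the other hand, $|j|\wedge n\le|j|^{p/2-1}n^{2-p/2}$, so Corollary 2.6 of \cite{J18} needs no change.

\begin{cor}
If Assumption \ref{ass:lin} holds and $\sum_j|j|^{p/2-1}\|\alpha_j\|<\infty$, then $\Delta_n(\mu)\le Cn^{1-p/2}(1+|\mu|^p)\E|\epsilon_0|^p$, where $C$ depends only on this sum, $\ad$ and $\lambda$.
\end{cor}

\section{Main results: Non-Linear Processes}\label{sec:nonlin}

Now let $\{\epsilon_k\}_{k\in\Z}$ be IID in an arbitrary measurable space. For a measurable $\HH$-valued function $g$, set
\[
X_k=g(\epsilon_k,\epsilon_{k-1}),\qquad \Lambda=\sum_{|k|\le1}\E[X_k\otimes X_0].
\]

\begin{ass}\label{ass:nonlin}
There are $p\in(2,3]$ and $\lambda>0$ such that
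\begin{description}
\item[(i)] $\E X_0=0$ and $\E|X_0|^p<\infty$,
\item[(ii)] $\lambda_7\ge\lambda$.
\end{description}
\end{ass}

\begin{thm}\label{thm:nonlin}
Under Assumption \ref{ass:nonlin}, for all $n\ge1$ and $\mu\in\HH$,
\[
\Delta_n(\mu)\le Cn^{1-p/2}\bigl(1+|\mu|^p\bigr)\E|X_0|^p,
\]
where $C$ depends only on $\lambda$. For $p=3$ the same bound holds with $\E|X_0|^{9/2}$ in place of $\E|X_0|^3$.
\end{thm}

With $\lambda=\lambda_{13}$, the last assertion is Theorem 3.2 of \cite{J18}.

\section{Proofs}\label{sec:proofs}

We begin with three textbook facts. The first is Esseen's inequality, see \cite[Section XVI.3]{F71}.

\begin{lem}\label{lem:esseen}
Let $F,G$ be distribution functions with characteristic functions $\hat F,\hat G$, and let $G$ have a density bounded by $D$. Then for every $T>0$
\[
\sup_x|F(x)-G(x)|\lesssim\int_0^T|\hat F(t)-\hat G(t)|\frac{dt}{t}+\frac DT .
\]
\end{lem}

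Next, for a standard normal $N$, real $x$, $\sigma\geq 0$ and $\operatorname{Re}z\le0$, we have
\[
\E e^{z(\sqrt\sigma N+x)^2}=(1-2z\sigma)^{-1/2}e^{zx^2/(1-2z\sigma)}.
\]
Let $G$ be a centred Gaussian vector in $\HH$ whose covariance has eigenvalues $\sigma_i$. Multiplying over an eigenbasis gives, for $t\in\R$ and $a\in\HH$,
\begin{equation}\label{eq:gauss}
\bigl|\E e^{\ic t|G+a|^2}\bigr|\le\prod_i(1+4t^2\sigma_i^2)^{-1/4},\qquad \E e^{-|G|^2/2}=\prod_i(1+\sigma_i)^{-1/2}.
\end{equation}

Finally, let $\|U\|_\psi=\inf\{c>0:\E e^{|U|/c}\le2\}$ be the exponential Orlicz norm, so that $\E|U|^q\le2\,q!\,\|U\|_\psi^q$ for integers $q\geq 1$. Suppose that the real variable $U$ is a sum of independent centred variables bounded by $K$, or symmetric compound Poisson with jumps bounded by $K$, or centred Gaussian (then put $K=0$). Since $e^x\le1+x+x^2$ on $[-1,1]$, we have $\E e^{zU}\le e^{z^2\E U^2}$ for real $z$ with $|z|K\le1$. Hence
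\begin{equation}\label{eq:orlicz}
\|U\|_\psi\lesssim(\E U^2)^{1/2}+K .
\end{equation}

\subsection{Proofs of Section \ref{sec:lin}}

Both main theorems follow from the next result. In the linear case $Y_k$ will be a function of $\epsilon_k$ alone; the second argument is there for Section \ref{sec:nonlin}.

\begin{thm}\label{thm:aux}
Let $\{\epsilon_k\}_{k\in\Z}$ be independent, and let $Y_k=g_k(\epsilon_{k-1},\epsilon_k)\in\HH$ satisfy $\E[Y_k\,|\,\epsilon_{k-1}]=0$. Let $Z$ be centred Gaussian with covariance $\Lambda$, where $\lambda_7\ge1$. For $p\in(2,3]$, $n\ge1$ and $\mu\in\HH$, put $\CC_k=\Cov Y_k$ and
\[
b=1+|\mu|,\qquad L=\sum_k\E|Y_k|^p,\qquad\delta=\sum_k\bigl\|\CC_k-\ind_{[1,n]}(k)\Lambda/n\bigr\|_1 .
\]
If $L$ and $\delta$ are finite, then $S=\sum_kY_k$ satisfies
\[
\sup_{x\in\R}\bigl|P(|S+\mu|\le x)-P(|Z+\mu|\le x)\bigr|\lesssim b^pL+b^2\delta .
\]
\end{thm}

The $Y_k$ are martingale differences with $\sum_k\E|Y_k|^2\le\tr\Lambda+\delta$, so $S$ converges in $L^2$. Deleting all $Y_k$ with $|k|>n'\ge n$ increases neither $L$ nor $\delta$. Letting $n'\to\infty$, we may therefore assume that the sum is finite. We may also assume that $b^pL+b^2\delta\le10^{-4}$. Then $L>0$, and $1/n\le\|\Lambda/n\|\le L^{2/p}+\delta$ forces $n\ge400$. Put
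\[
\bar Y_k=Y_k\ind\{|Y_k|\le1/b\},\qquad\bar S=\sum_k\bar Y_k,\qquad\kappa=3200L,\qquad T=\frac1{\kappa\sqrt{\lambda_1}},\qquad f_t(x)=e^{\ic t|x|^2}.
\]
Note that $\kappa\le1/b\le1$ and, by Markov's inequality,
\begin{equation}\label{eq:trunc}
P(S\ne\bar S)\le b^pL,\qquad\sum_k|\E\bar Y_k|\le b^{p-1}L\le1 .
\end{equation}
Take $Z$ independent of $\{\epsilon_k\}$. We write $\E_k$ for the expectation with $\epsilon_{k-3},\dots,\epsilon_{k+2}$ frozen. All bounds on $\E_k$ below hold for arbitrary frozen values.

\begin{lem}\label{lem:decay}
For $k\in\Z$, $a\in\HH$ and $0<t\le T$, we have $|\E_kf_t(\bar S+a)|\lesssim(1+t)^{-13/4}$.
\end{lem}

\begin{proof}
We may assume $t\ge1$. Choose disjoint sets $J_1,J_2$, each consisting of $\lceil n/7\rceil$ multiples $j$ of $3$ with $1\le j<n$ and $|j-k|\ge5$. This is possible since $n\ge400$. The triples $\{j-1,j,j+1\}$, $j\in J_1\cup J_2$, are disjoint and contain no frozen index. Only $Y_j$ and $Y_{j+1}$ depend on $\epsilon_j$. Let a prime indicate that $\epsilon_j$ has been replaced by an independent copy $\epsilon_j'$, put
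\[
\eta_j=(Y_j-Y_j')+(Y_{j+1}-Y_{j+1}'),
\]
and define $\bar\eta_j$ in the same way from the truncated variables.

\emph{Step 1: symmetrization.} Let $\E'$ integrate only over $\epsilon_j,\epsilon_j'$, $j\in J_1\cup J_2$. Write $\bar S+a=a_0+U_1+U_2$ with $U_r=\sum_{j\in J_r}(\bar Y_j+\bar Y_{j+1})$. Under $\E'$, the vector $a_0$ is constant and $U_1,U_1',U_2$ are independent. Put $W=U_1-U_1'=\sum_{j\in J_1}\bar\eta_j$ and $\varphi_j(u)=\E'e^{\ic\langle u,\bar Y_j+\bar Y_{j+1}\rangle}$. The Cauchy--Schwarz inequality in $U_2$ gives
\[
|\E'f_t(\bar S+a)|^2\le\E'\bigl[f_t(a_0+U_1)\overline{f_t(a_0+U_1')}\,e^{2\ic t\langle W,U_2\rangle}\bigr]\le\E'\prod_{j\in J_2}|\varphi_j(2tW)| .
\]
The random function $\varphi_j$ depends only on $(\epsilon_{j-1},\epsilon_{j+1})$, so $W$ and the $\varphi_j$, $j\in J_2$, are independent. Moreover, $\E|\varphi_j(u)|^2=\E e^{\ic\langle u,\bar\eta_j\rangle}=:\chi_j(u)\in[0,1]$. Thus
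\begin{equation}\label{eq:sym}
|\E_kf_t(\bar S+a)|^2\le\E\prod_{j\in J_2}\chi_j(2tW)^{1/2}.
\end{equation}

\emph{Step 2: thinning.} Let $\Omega_j$ be the event that $Y_j,Y_j',Y_{j+1},Y_{j+1}'$ all have norm at most $\kappa$. On this event $\bar\eta_j=\eta_j$. The finite measures
\[
\nu_r=\sum_{j\in J_r}P(\eta_j\in\cdot\,,\ \Omega_j),\qquad r=1,2,
\]
are symmetric and supported by $\{|y|\le4\kappa\}$. Put $\Sigma_r=\int y\otimes y\,\nu_r(dy)$ and
\[
\tau=t\sqrt{\lambda_1}\in[1,1/\kappa],\qquad w=\tfrac12\tau^{-1/14},\qquad q=252 .
\]
Let $\Pi_r$ be compound Poisson with L\'evy measure $w\nu_r$, and let $G_r$ be centred Gaussian with covariance $w\Sigma_r/2$. Their characteristic functions are
\[
\pi_r(u)=\exp\Bigl(-w\int(1-\cos\langle u,y\rangle)\,\nu_r(dy)\Bigr),\qquad\gamma_r(u)=\exp\Bigl(-\frac w4\langle\Sigma_ru,u\rangle\Bigr).
\]
We use $x\le e^{x-1}$, the inequality $1-\cos x\ge x^2/4-x^q$ for $x\in\R$, and the fact that $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$. They give
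\begin{equation}\label{eq:major}
\prod_{j\in J_r}\chi_j\le\prod_{j\in J_r}\chi_j^{1/2}\le\pi_r\le\gamma_r+h_r,\qquad h_r(u)=\int\langle u,y\rangle^q\,\nu_r(dy).
\end{equation}
For independent $U,V$, the number $\E e^{2\ic t\langle U,V\rangle}$ can be computed by integrating either vector first. Alternating this observation with \eqref{eq:major}, we bound \eqref{eq:sym} by
\begin{align}
\E\pi_2(2tW)&=\E\prod_{j\in J_1}\chi_j(2t\Pi_2)\le\E\gamma_1(2t\Pi_2)+\E h_1(2t\Pi_2)\nonumber\\
&=\E\pi_2(2tG_1)+\E h_1(2t\Pi_2)\le\E\gamma_2(2tG_1)+\E h_2(2tG_1)+\E h_1(2t\Pi_2).\label{eq:three}
\end{align}

\emph{Step 3: the three terms.} The two brackets in $\eta_j$ are uncorrelated, because the second is centred given $\epsilon_{j-1},\epsilon_j,\epsilon_j'$. The first has covariance $2\CC_j$. Hence $2\CC_j\le\Cov\eta_j\le2\CC_j+4\CC_{j+1}$. Comparing $|\eta_j|$ with four times the largest of its four terms, we also get
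\[
\sum_{j\in J_r}\E\bigl[|\eta_j|^2;\Omega_j^c\bigr]\le32\kappa^{2-p}L\le\frac1{100},\qquad\int|y|^q\,\nu_r(dy)\lesssim\kappa^{q-p}L\le\kappa^{q-2}.
\]
As $1/7\le|J_r|/n\le1/6$ and $\delta\le10^{-4}$, it follows that
\begin{equation}\label{eq:Sigma}
\tfrac14\Lambda-\tfrac1{50}\le\Sigma_r\le\Lambda+\tfrac1{50}.
\end{equation}
In particular $\|\Sigma_r\|\le2\lambda_1$. Since also $\kappa\le1/\tau\le\sqrt{2w}$, \eqref{eq:orlicz} shows that $\langle\Pi_2,y\rangle$ and $\langle G_1,y\rangle$ have $q$th moments $\lesssim(w\lambda_1)^{q/2}|y|^q$. The last two terms in \eqref{eq:three} are therefore
\[
\lesssim\tau^qw^{q/2}\kappa^{q-2}\le\tau^2w^{q/2}\le\tau^{-7}\le t^{-7}.
\]
For the first term, \eqref{eq:Sigma} gives $\Sigma_1\ge\frac14(\Sigma_2-\frac1{10})$, so that
\[
\Sigma_2^{1/2}\Sigma_1\Sigma_2^{1/2}\ge\tfrac14\Sigma_2\bigl(\Sigma_2-\tfrac1{10}\bigr).
\]
For $i\le7$, the $i$ largest eigenvalues of $\Sigma_2$ are at least $\lambda_i/4-1/50\ge\lambda_i/8+1/10$. By the min-max principle, the $i$th eigenvalue of $\Sigma_2^{1/2}\Sigma_1\Sigma_2^{1/2}$ is at least $(\lambda_i/16)^2$. Now \eqref{eq:gauss} yields
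\[
\E\gamma_2(2tG_1)=\E e^{-wt^2|\Sigma_2^{1/2}G_1|^2}\le\prod_{i\le7}\frac{16}{wt\lambda_i}\lesssim\frac{\tau^{1/2}}{\lambda_1t^7}\le t^{-13/2}.
\]
Taking square roots proves the lemma.
\end{proof}

For $0\le s\le1$, put $c=\sqrt{1-s}$ and
\[
V_s=c\bar S+\sqrt sZ+\mu,\qquad F_k(a)=\E_kf_t(V_s+a),\qquad\omega(t)=(t^{1/2}+t^3)(1+t)^{-25/8}.
\]
The derivatives of $f_t$ grow polynomially and $V_s$ has all moments, so we may differentiate under the expectation.

\begin{lem}\label{lem:deriv}
For $k\in\Z$, $|a|\le5$, $0<s<1$, $0<t\le T$ and $l=1,2,3$,
\[
\|D^lF_k(a)\|\lesssim K_l:=b^ls^{-3/4}\omega(t).
\]
\end{lem}

\begin{proof}
By polarization, it suffices to bound $\Phi^{(l)}(0)$, where $\Phi(z)=F_k(a+zh)$ and $|h|=1$. We show that $\Phi$ is small on $\R$ and bounded on a complex disc.

If $s\le1/2$, condition on $Z$ and apply Lemma \ref{lem:decay} at the frequency $c^2t\in[t/2,t]$. If $s>1/2$, condition on $\bar S$ and apply \eqref{eq:gauss}. In both cases
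\begin{equation}\label{eq:real}
|\Phi(z)|\lesssim\varepsilon:=(1+t)^{-13/4},\qquad z\in\R .
\end{equation}

Write $h=h'+h''$, where $h'$ is the projection of $h$ on the finitely many eigenvectors of $\Lambda$ with $\lambda_i>1/(t\sqrt s)$. With $M=t^{1/2}s^{-1/4}+tb$, this choice gives
\begin{equation}\label{eq:split}
v:=\langle(s\Lambda)^{-1}h',h'\rangle\le t/\sqrt s\le M^2,\qquad t^2\langle\Lambda h'',h''\rangle\le t/\sqrt s\le M^2 .
\end{equation}
Shifting $\sqrt sZ$ by $zh'$ multiplies its law by the density $e^{z\zeta-z^2v/2}$, where $\zeta=\langle\sqrt sZ,(s\Lambda)^{-1}h'\rangle$ is $N(0,v)$. We treat the shift by $zh''$ by expanding the square in $f_t$. The result is
\begin{equation}\label{eq:tilt}
\Phi(z)=e^{z^2(\ic t|h''|^2-v/2)}\,\E_k\bigl[f_t(V_s+a)e^{z\xi}\bigr],\qquad\xi=\zeta+2\ic t\langle V_s+a,h''\rangle .
\end{equation}
We claim that $\|\xi\|_\psi\lesssim M$ under $\E_k$. The contributions of $\zeta$, $Z$ and $\mu+a$ are $\lesssim M$ by \eqref{eq:orlicz} and \eqref{eq:split}. From $\bar S$, remove the seven terms that involve frozen variables and centre the others. By \eqref{eq:trunc}, this changes $\bar S$ by at most $8$ in norm. Split what remains according to the parity of the index. The inner product of either part with $h''$ is a sum of independent centred variables bounded by $2$, of variance at most $\langle\Lambda h'',h''\rangle+\delta$. So \eqref{eq:orlicz} and \eqref{eq:split} prove the claim.

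Consequently \eqref{eq:tilt} extends $\Phi$ to a holomorphic function with $|\Phi|\lesssim1$ on a disc $|z|<1/(C_0M)$, where $C_0$ is absolute. Let $Q$ be the Taylor polynomial of degree $77$ of $z\mapsto\Phi(z/(C_0M))$, and let $r=\varepsilon^{1/78}/2$. Cauchy's estimates and \eqref{eq:real} give $|Q|\lesssim\varepsilon+r^{78}\lesssim\varepsilon$ on $[-r,r]$. All norms on polynomials of degree at most $77$ are equivalent, so the coefficients of $z\mapsto Q(rz)$ are $\lesssim\varepsilon$. Hence
\[
|\Phi^{(l)}(0)|\lesssim M^lr^{-l}\varepsilon\lesssim M^l\varepsilon^{75/78}=M^l(1+t)^{-25/8}\lesssim K_l .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aux}]
Fix $0<t\le T$ and $0<s<1$. Regard the bilinear form $H=\E D^2f_t(V_s)$ as a linear functional on trace class operators, through $H(x\otimes y)=H[x,y]$. By Lemma \ref{lem:deriv}, $|H(\Gamma)|\lesssim K_2\|\Gamma\|_1$. Gaussian integration by parts gives
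\begin{equation}\label{eq:path}
2\frac d{ds}\E f_t(V_s)=H(\Lambda)-\frac1c\sum_k\E\,DF_k(0)[\bar Y_k].
\end{equation}
Put
\[
N_k=\sum_{|i-k|\le1}\bar Y_i,\quad N_k^+=\sum_{|i-k|\le2}\bar Y_i,\quad\bar\rho_k=\max_{|i-k|\le2}|\bar Y_i|,\quad\rho_k=\max_{|i-k|\le2}|Y_i| .
\]
These variables are constant under $\E_k$, and $|N_k|,|N_k^+|\le5$. By Taylor's formula and Lemma \ref{lem:deriv},
\[
DF_k(0)[\bar Y_k]=DF_k(-cN_k)[\bar Y_k]+c\,D^2F_k(-cN_k^+)[N_k,\bar Y_k]+O(K_3\bar\rho_k^3).
\]
Take expectations. Since $V_s-cN_k$ is independent of $\bar Y_k$, the first term contributes $O(K_1|\E\bar Y_k|)$. Since $V_s-cN_k^+$ is independent of $(N_k,\bar Y_k)$, the second contributes $cH_k(\Gamma_k)$, where
\[
H_k=\E D^2F_k(-cN_k^+),\qquad\Gamma_k=\E[N_k\otimes\bar Y_k].
\]
Moreover, $|H_k(\Gamma_k)-H(\Gamma_k)|\lesssim K_3\,\E\bar\rho_k\,\E\bar\rho_k^2\le K_3\,\E\bar\rho_k^3$. Thus \eqref{eq:path} yields
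\begin{equation}\label{eq:pathbound}
\Bigl|\frac d{ds}\E f_t(V_s)\Bigr|\lesssim\frac1c\Bigl(K_1\sum_k|\E\bar Y_k|+K_2\Bigl\|\Lambda-\sum_k\Gamma_k\Bigr\|_1+K_3\sum_k\E\bar\rho_k^3\Bigr).
\end{equation}
Without truncation $\Gamma_k$ would equal $\CC_k$, as the $Y_i$ are uncorrelated. Hence
\[
\|\Gamma_k-\CC_k\|_1\le3\,\E\bigl[\rho_k^2;\rho_k>1/b\bigr]\le3b^{p-2}\E\rho_k^p .
\]
Also $\bar\rho_k^3\le b^{p-3}\rho_k^p$, $\sum_k\E\rho_k^p\le5L$ and $\|\Lambda-\sum_k\CC_k\|_1\le\delta$. Together with \eqref{eq:trunc}, this bounds \eqref{eq:pathbound} by a constant times $(b^pL+b^2\delta)\,\omega(t)\,s^{-3/4}(1-s)^{-1/2}$. Integrating over $s$, we obtain
\[
\bigl|\E f_t(\bar S+\mu)-\E f_t(Z+\mu)\bigr|\lesssim(b^pL+b^2\delta)\,\omega(t),\qquad0<t\le T .
\]
By \eqref{eq:gauss} and Fourier inversion, $|Z+\mu|^2$ has a density bounded by
\[
D=\int_0^\infty(t\lambda_1)^{-1/2}(1+t^2)^{-3/2}\,dt\lesssim\lambda_1^{-1/2}.
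\]
So $D/T\lesssim\kappa\lesssim L$. Since $\int_0^\infty\omega(t)\,dt/t<\infty$, Lemma \ref{lem:esseen} gives the asserted bound for $\bar S$, and \eqref{eq:trunc} transfers it to $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $I=[1,n]$. Then $n^{-1/2}S_n=\sum_kY_k$ with
\[
Y_k=n^{-1/2}B_k\epsilon_k,\qquad B_k=\sum_j\ind_I(k-j)\,\alpha_j .
\]
We have $\|B_k\|\le\ad$ and $\sum_k\|B_k\|\le n\ad$. Since $\sum_k|\ind_I(k-j)-\ind_I(k)|=2(|j|\wedge n)$, we also have $\sum_k\|B_k-\ind_I(k)A\|\le2n\An$. For operators $B,B'$ of norm at most $\ad$,
\[
\|B\CC^\epsilon B^*-B'\CC^\epsilon B'^*\|_1\le2\ad\|B-B'\|\tr\CC^\epsilon .
\]
Therefore
\[
L\le\ad^pn^{1-p/2}\E|\epsilon_0|^p,\qquad\delta\le4\ad\,\An\E|\epsilon_0|^2 .
\]
Apply Theorem \ref{thm:aux} to $Y_k/\sqrt\lambda$, $\mu/\sqrt\lambda$ and $\Lambda/\lambda$. It remains to note that $\lambda\le\tr\Lambda\le\ad^2\E|\epsilon_0|^2$, whence $\E|\epsilon_0|^2\le(\ad^2/\lambda)^{p/2-1}\E|\epsilon_0|^p$ by Jensen's inequality.
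\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $e$ be the last coordinate vector of $\R^{14}$. Take $\alpha_0=\mathrm{Id}$, $\alpha_m=-e\otimes e$, $\alpha_j=0$ otherwise, and $\mu=Re$. Then $\ad=2$, $\Lambda=\mathrm{Id}-e\otimes e$ and $\An=m/n=1/(2R^2)$. The first thirteen coordinates of $n^{-1/2}S_n$ are standard normal, and the last is an independent normal variable of variance $2m/n=R^{-2}$. With independent $Q\sim\chi^2_{13}$ and $N\sim N(0,1)$, this means
\[
|n^{-1/2}S_n+\mu|^2\overset d=R^2+Q+2N+N^2/R^2,\qquad|Z_\Lambda+\mu|^2\overset d=R^2+Q .
\]
The radius $x=R$ gives $\Delta_n(\mu)\ge P(Q+2N+N^2\le0)=:c_0>0$.
\end{proof}

\subsection{Proofs of Section \ref{sec:nonlin}}

\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
Put $Q_k=\E[X_{k+1}\,|\,\epsilon_k]$ and $D_k=X_k-Q_{k-1}+Q_k$. Then $D_k$ is a function of $(\epsilon_{k-1},\epsilon_k)$ with $\E[D_k\,|\,\epsilon_{k-1}]=0$, and
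\[
S_n=Q_0+D_1+\dots+D_{n-1}+(D_n-Q_n).
\]
Computing $\lim_{n\to\infty} n^{-1}\Cov S_n$ from this identity and from the definition of $S_n$ shows that $\Cov D_k=\Lambda$. Let $Y_0,\dots,Y_n$ be the $n+1$ terms on the right divided by $\sqrt n$, and let $Y_k=0$ otherwise. Each $Y_k$ is a function of $(\epsilon_{k-1},\epsilon_k)$ that is centred given $\epsilon_{k-1}$. Only $Y_0$ and $Y_n$ contribute to $\delta$, so
\[
L\lesssim n^{1-p/2}\E|X_0|^p,\qquad\delta\lesssim n^{-1}\E|X_0|^2 .
\]
Apply Theorem \ref{thm:aux} after dividing by $\sqrt\lambda$ as before. Since $\lambda\le\tr\Lambda\le3\E|X_0|^2$, Jensen's inequality gives $\E|X_0|^r\le(3/\lambda)^{(r'-r)/2}\E|X_0|^{r'}$ for $2\le r\le r'$. The choices $(r,r')=(2,p)$ and $(3,9/2)$ yield the two assertions.
\end{proof}

\end{document}
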